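\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Translational rep-tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A translational rep-tile is a compact set $X\subset\R^n$ with non-empty interior that can be cut into finitely many translates of a single reduced copy $\lambda^{-1}X$. We show that a compact connected smooth $n$-manifold in $\R^n$, $n\geq3$, is isotopic to a translational rep-tile if and only if its boundary is connected. When $n=3$, it is isotopic to a self-affine lattice tile if and only if it is the exterior of a connected graph in $S^3$. In particular, the conjecture of Conner and Thuswaldner that all self-affine $3$-manifolds are handlebodies is false.
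\end{abstract}

\maketitle

\section{Introduction}

A compact set $X\subset\R^n$ with non-empty interior is a \emph{self-affine tile} if
\[
AX=\bigcup_{d\in D}(X+d)
\]
for an expanding matrix $A$ and a finite set $D$, where the sets $X+d$ have disjoint interiors. If $A=\lambda I$ with $\lambda>1$, we call $X$ a \emph{translational rep-tile}. It is then a rep-tile, that is, a union of non-overlapping congruent pieces similar to itself, in which no piece is rotated or reflected. Following \cite{CT}, we call $X$ a \emph{self-affine $\Z^n$-tile} if $A$ is an integer matrix, $D$ is a complete set of representatives of $\Z^n/A\Z^n$, and the $\Z^n$-translates of $X$ tile $\R^n$.

When rotations are allowed, the possible shapes of rep-tiles are understood. Blair, Marley and Richards \cite{BMR} proved that the piecewise linear (PL) $3$-manifold rep-tiles are, up to homeomorphism, the exteriors of connected graphs in $S^3$. Call a compact connected smooth $n$-dimensional submanifold of $\R^n$ a \emph{domain}. Blair, Cahn, Kjuchukova and Schwartz \cite{BCKS} went on to show that every domain with connected boundary is isotopic to a rep-tile. Both papers fill a cube with rotated copies of a polycube.

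Much less is known when only translations are allowed. Several families of self-affine tiles are known to be balls \cite{CT,TZ,DLN}. Conner and Thuswaldner realized every handlebody as a self-affine tile, and conjectured that no other $3$-manifold occurs \cite[Conjecture 1]{CT}. It was asked in \cite{BMR} whether the rep-tiles built there could be adapted to refute this conjecture.

We show that the rotations can be dispensed with, in every dimension and every isotopy class. Throughout, isotopies are ambient and topological.

\begin{theorem}\label{main}
Let $n\geq 3$. A domain $R\subset\R^n$ is isotopic to a translational rep-tile if and only if $\partial R$ is connected. In that case one can take $\lambda\in\Z$ and $D\subset\Z^n$.
\end{theorem}

If the translates are also required to come from a lattice tiling, a new obstruction appears. In dimension three we determine it exactly.

\begin{theorem}\label{lattice}
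A domain $R\subset\R^3$ is isotopic to a self-affine $\Z^3$-tile if and only if $R$, as it lies in $S^3$, is the exterior of a finite connected graph. In that case one can take $A=mI$ for an integer $m>1$.
\end{theorem}

Thus a knotted solid torus is isotopic to a translational rep-tile, but never to a self-affine $\Z^3$-tile. The distinction disappears up to homeomorphism.

\begin{corollary}\label{homeo}
A compact connected $3$-manifold is homeomorphic to a self-affine $\Z^3$-tile if and only if it is homeomorphic to the exterior of a finite connected graph in $S^3$.
\end{corollary}

The exterior of any non-trivial knot therefore gives a counterexample to the conjecture of Conner and Thuswaldner.

Theorem \ref{main} strengthens the isotopy classification \cite[Theorem 1.2]{BCKS}. Our tiles are tamely embedded, but they arise as limits, and unlike those of \cite{BMR,BCKS} they are not claimed to be polyhedra. Polyhedral self-affine tiles have been classified by Protasov and Zaitseva \cite{PZ}. For self-affine $\Z^n$-tiles with $n\geq4$ we obtain a necessary condition (Theorem \ref{free}), but not a classification.

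Section \ref{prelim} collects facts about polycubes. Section \ref{graphs} explains how to deform certain polycubes into translational rep-tiles and applies this to graph exteriors. Section \ref{domains} treats arbitrary domains with connected boundary. Section \ref{class} proves that the conditions in the theorems are necessary.

\section{Preliminaries}\label{prelim}

We write $Q=[0,1]^n$ and $S^n=\R^n\cup\{\infty\}$, and $e_1,\dots,e_n$ for the standard basis. Sets with disjoint interiors are \emph{non-overlapping}. Identities between indicator functions $\one_X$ are meant almost everywhere. Balls are closed and PL unless stated otherwise.

For compact subsets of $\R^n$ with connected complement, isotopy in $S^n$ implies isotopy in $\R^n$. Indeed, we can prolong an isotopy $h_t$ of $S^n$, moving only the complement, so that $h_1(\infty)=\infty$. Choose a path $\rho_t$ in $SO(n+1)$ from the identity with $\rho_t(\infty)=h_t(\infty)$. Then $\rho_t^{-1}h_t$ is an isotopy of $\R^n$, and $\rho_1$ is a rotation of $\R^n$. We also recall that a homeomorphism $\Phi$ of $\R^n$ at bounded distance from the identity is isotopic to the identity, through the maps $x\mapsto t\Phi(x/t)$.

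We use regular neighborhood theory as in \cite[Chapter 3]{RS}, and in particular the following fact. If a ball $B$ meets a PL $n$-manifold $V\subset S^n$ exactly in an $(n-1)$-ball lying in both boundaries, then a PL isotopy supported in any given neighborhood of $B$ carries $V$ onto $V\cup B$. We call this \emph{attaching a ball}. Applying it to complements shows that if $B\subset V$ and $B\cap\partial V$ is an $(n-1)$-ball, then $\cl(V\setminus B)$ is isotopic to $V$.

A \emph{grid} is the decomposition of $\R^n$ into cubes of side $1/N$ with vertices in $\frac1N\Z^n$, together with their faces, for some positive integer $N$. A set is \emph{cubical} if it is a subcomplex of some grid. A \emph{polycube} is a finite union of $n$-cubes of some grid. Finitely many cubical sets are always subcomplexes of a common grid.

Fix a grid, and let $T$ be its barycentric subdivision. If $K$ is a subcomplex of the grid, then the $\ell^\infty$-distance to $K$, truncated at $1/(2N)$, is linear on each simplex of $T$. (On the simplex $1/(2N)\geq x_1\geq\dots\geq x_n\geq0$ it is one of $0,x_1,\dots,x_n,1/(2N)$.) Hence, for small rational $\delta>0$, the closed $\ell^\infty$-neighborhood $N_\delta(K)$ is cubical, and it meets each subcomplex $V$ in a regular neighborhood of $K\cap V$ in $V$.

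The \emph{dual cell} $v^*$ of a vertex $v$ of $T$ is the star of $v$ in the barycentric subdivision of $T$. It is a ball. Two distinct dual cells meet in an $(n-1)$-ball if their vertices are adjacent, and are disjoint otherwise. The dual cells of the vertices of a full subcomplex of $T$ make up a regular neighborhood of it.

\begin{lemma}\label{dual}
There is a PL homeomorphism $\theta$ of $\R^n$, preserving each simplex of $T$, such that every $\theta(v^*)$ is a polycube.
\end{lemma}

\begin{proof}
We may take $N=1$. For $x\in\R^n$, let $y_1\geq\dots\geq y_n$ be the numbers $2\operatorname{dist}(x_j,\Z)$ in decreasing order. The map $x\mapsto y$ identifies each $n$-simplex of $T$ affinely with $S=\{1\geq y_1\geq\dots\geq y_n\geq0\}$. It sends the barycenters of all $k$-dimensional faces of the grid to one vertex $b_k$ of $S$. Fix rationals $1>c_1>\dots>c_n>0$ and put
\[
S_k=\{y\in S:\ y_j\geq c_j\text{ for }j\leq k,\ \ y_{k+1}\leq c_{k+1}\},\qquad 0\leq k\leq n,
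\]
omitting the last condition when $k=n$.

Let $J\subset\{0,\dots,n\}$ be non-empty, with largest element $r$. An interior point of $S$ lies in exactly those $S_k$ with $k\in J$ if and only if $y_{k+1}=c_{k+1}$ for all $k<r$ in $J$, $y_{k+1}>c_{k+1}$ for all other $k<r$, and, when $r<n$, $y_{r+1}<c_{r+1}$. These conditions define a non-empty open convex cell of dimension $n+1-|J|$ with closure $\bigcap_{k\in J}S_k$. The facet of $S$ opposite $b_k$ misses $S_k$, and the other sets cut it in the same pattern one dimension lower.

By induction, $S$ is divided into convex cells indexed by pairs consisting of a face of $S$ and a non-empty set of its vertices. The incidences are those of the division of $S$ by the dual cells of its vertices. Matching the barycentric subdivisions of these two divisions gives a PL homeomorphism of $S$ that preserves every face and sends the dual cell of $b_k$ to $S_k$. Copy it to all simplices of $T$ to define $\theta$.

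Each ball $\theta(v^*)$ is a component of some $y^{-1}(S_k)$. Membership in $y^{-1}(S_k)$ is decided by comparing coordinates with the numbers in $\Z\pm c_j/2$, so this set is cubical.
\end{proof}

Let $V$ be a polycube which is a PL manifold, and let $\Sigma\subset\partial V$. An \emph{$n$-coloring of $(V,\Sigma)$} is a decomposition of $V$ into finitely many non-overlapping polycube balls, each with a color in $\{1,\dots,n\}$, such that balls of the same color are disjoint and every ball meets $\Sigma$ in a non-empty union of $(n-1)$-dimensional faces of some grid.

\begin{lemma}\label{color}
Every domain $W$ is isotopic to a polycube $W_1$ which is a PL manifold and for which $(W_1,\partial W_1)$ has an $n$-coloring. The color $1$ is used.
\end{lemma}

\begin{proof}
Write $W=\{f\leq0\}$, where $f$ is smooth, has $0$ as a regular value, and equals $1$ outside a compact set. Let $g$ agree with $f$ at the vertices of $T$ and be linear on simplices. As $N\to\infty$, both $g\to f$ and $dg\to df$ uniformly, since all $n$-simplices of $T$ have the same shape. Take a closed tubular neighborhood of $\partial W$ along whose fibers $f$ has positive derivative. For large $N$ and small $t$, the function $g-t$ increases strictly along these fibers, and it has the sign of $f$ off the interior of the neighborhood. So $\{g\leq t\}$ is isotopic to $W$.

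Choose $t$ different from the values of $g$ at vertices. Then $\{g\leq t\}$ is a regular neighborhood of the full subcomplex spanned by the vertices where $g<t$. By Lemma \ref{dual}, it is isotopic to a polycube $W_0$ which is a PL manifold.

A non-empty finite set of $n$-cubes always has a free facet, so $W_0$ collapses to a cubical complex $K$ of dimension less than $n$. Now let $T$ and $\theta$ belong to the grid containing $K$, in whose subdivision $K$ is full. Let $W_1$ be the union of the balls $\theta(v^*)$, where $v$ runs over the barycenters of the faces $\sigma$ of $K$. This is a regular neighborhood of $K$, and so is isotopic to $W_0$. Give $\theta(v^*)$ the color $\dim\sigma+1$. Barycenters of faces of equal dimension are not adjacent, so balls of the same color are disjoint. Finally, $\theta(v^*)\cap\partial W_1$ is the union of the cubical $(n-1)$-balls $\theta(v^*\cap w^*)$ over the neighbors $w\notin K$ of $v$. The barycenter of any $n$-cube containing $\sigma$ is such a neighbor.
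\end{proof}

\section{Graph exteriors as self-affine tiles}\label{graphs}

The constructions in \cite{BMR,BCKS} rest on the observation that a polycube which tiles a cube is a rep-tile. Our substitute allows the cube to have dents, provided each dent reappears as a bump on the opposite side.

\begin{definition}\label{dented}
A \emph{dent} in $[0,L]^n$ is a ball $\Delta\subset[0,L]^n$ that meets the boundary of the cube in an $(n-1)$-ball interior to a facet. Let $\nu(\Delta)$ be the inward unit normal of that facet. A polycube $M$ \emph{tiles a dented cube} if there are a positive integer $L$, a finite set $E\subset\Z^n$ and dents $\Delta_1,\dots,\Delta_r$ in $[0,L]^n$ such that the sets $\Delta_j+Lz$ $(1\leq j\leq r,\ z\in\Z^n)$ are pairwise disjoint and
\begin{equation}\label{eq:dent}
\sum_{e\in E}\one_{M+e}=\one_{[0,L]^n}+\sum_{j=1}^r\left(\one_{\Delta_j+L\nu(\Delta_j)}-\one_{\Delta_j}\right).
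\end{equation}
\end{definition}

The limit $\Phi$ in the next proof is the analogue of the canonical quotient map of \cite{CT}, which in general is not injective. The point is that a dented cube supplies a map $F$ that expands distances. Injectivity then follows by the classical argument for conjugating expanding maps \cite{Shub}.

\begin{proposition}\label{limit}
If a polycube $M$ tiles a dented cube, then $M$ is isotopic to a translational rep-tile $X$ with $\lambda=m\in\Z$ and $D\subset\Z^n$. If in addition the $\Z^n$-translates of $M$ tile $\R^n$, then $X$ is a self-affine $\Z^n$-tile with $A=mI$.
\end{proposition}

\begin{proof}
Let $C=[0,L]^n$ and $C_j=C-L\nu(\Delta_j)$. Choose neighborhoods $U_j\subset C\cup C_j$ of the dents whose $L\Z^n$-translates have pairwise disjoint closures. Attaching the ball $\Delta_j$ to $C_j$ gives a PL homeomorphism supported in $U_j$ that carries $C_j$ onto $C_j\cup\Delta_j$. Performing all of these homeomorphisms and their $L\Z^n$-translates gives a PL homeomorphism $H$ of $\R^n$ that commutes with $L\Z^n$. Under $H$, the cube $C$ loses each $\Delta_j$ and gains each $\Delta_j+L\nu(\Delta_j)$. So \eqref{eq:dent} says that
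\[
H(C)=M+E,
\]
with the translates of $M$ non-overlapping. Since $H$ is PL and commutes with $L\Z^n$, the number $c=\sup|H(x)-x|$ is finite and $H^{-1}$ has a Lipschitz constant $\kappa$.

Suppose that $M$ is built from cubes of the grid of mesh $1/N$. Fix a multiple $m$ of $LN$ with $m>\max(1,\kappa)$. Then $mM=C+G$ for a finite set $G\subset L\Z^n$. Put $F(x)=H(mx)$ and $D=E+G$. We have
\begin{equation}\label{eq:model}
F(M)=H(C)+G=M+D,
\end{equation}
again without overlaps. Moreover, for $x,y\in\R^n$ and $z\in\Z^n$,
\begin{gather*}
F(x+z)=F(x)+mz,\qquad |F(x)-mx|\leq c,\\
|F(x)-F(y)|\geq (m/\kappa)\,|x-y|.
\end{gather*}

The maps $\Phi_k=m^{-k}F^k$ commute with $\Z^n$ and satisfy $|\Phi_{k+1}-\Phi_k|\leq cm^{-k-1}$. They therefore converge uniformly to a continuous map $\Phi$ that commutes with $\Z^n$ and satisfies
\[
\Phi\circ F=m\Phi,\qquad |\Phi(x)-x|\leq c/(m-1).
\]
Suppose $\Phi(x)=\Phi(y)$. Then $\Phi(F^kx)=\Phi(F^ky)$ for every $k$, and so
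\[
(m/\kappa)^k|x-y|\leq|F^kx-F^ky|\leq 2c/(m-1).
\]
This forces $x=y$. Thus $\Phi$ is injective. It is also proper, so invariance of domain makes it a homeomorphism of $\R^n$. Being at bounded distance from the identity, it is isotopic to the identity.

Let $X=\Phi(M)$. Applying $\Phi$ to \eqref{eq:model} gives $mX=X+D$, and the sets $X+d=\Phi(M+d)$ are non-overlapping.

If $M+\Z^n$ is a tiling, then so is its image $X+\Z^n$, and hence so is $mX+m\Z^n$. Each tile $X+z$ must then occur exactly once among the sets $X+d+mw$ with $d\in D$ and $w\in\Z^n$. So $D$ is a complete set of representatives of $\Z^n/m\Z^n$.
\end{proof}

In \cite{BMR}, following Adams \cite{Adams}, tunnels are drilled through a cube and the drilled material is reattached after a rotation. We start from the same cube with holes. We cut each tunnel in two, and translate the halves in opposite directions.

\begin{theorem}\label{exterior}
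If a domain $R\subset\R^3$ is the exterior of a finite connected graph in $S^3$, then $R$ is isotopic to a self-affine $\Z^3$-tile with $A=mI$.
\end{theorem}

\begin{proof}
The handlebody $S^3\setminus\intr R$ consists of a ball and some $1$-handles. After an isotopy the ball is $S^3\setminus\intr Q$, and the cores of the handles are disjoint properly embedded arcs $\alpha_1,\dots,\alpha_g$ in $Q$. Sliding endpoints over $\partial Q$, we arrange that each arc runs from the interior of the face $x_1=0$ to the interior of the face $x_1=1$, and that the $2g$ endpoints have distinct projections to the $(x_2,x_3)$-plane. After a further small isotopy the arcs are cubical. Put $Y_j=N_\delta(\alpha_j)\cap Q$ with $\delta$ small. Then $R$ is isotopic to the polycube $R_0=\cl(Q\setminus\bigcup_jY_j)$, and the sets $Y_j+z$ $(1\leq j\leq g,\ z\in\Z^3)$ are pairwise disjoint.

Cut $Y_j$ along a square cross-section into two polycube balls, $Y_j^-$ meeting the face $x_1=0$ and $Y_j^+$ meeting the face $x_1=1$. Define
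\[
M=R_0\cup\bigcup_j(Y_j^-+e_1)\cup\bigcup_j(Y_j^+-e_1).
\]
The added balls are disjoint, and each meets $R_0$ in a single square. So $M$ is isotopic to $R$. Since $M$ is obtained from $Q$ by moving pieces by integer vectors, its $\Z^3$-translates tile $\R^3$.

Let $\tau_i$ be the operator on functions with $\tau_i\one_Y=\one_{Y+e_i}$. Then
\[
\one_M=\one_Q+\sum_j\left((\tau_1-1)\one_{Y_j^-}+(\tau_1^{-1}-1)\one_{Y_j^+}\right).
\]
Apply $(1+\tau_1)(1+\tau_2)(1+\tau_3)$, and note that
\[
(1+\tau_1)(\tau_1-1)=\tau_1^2-1,\qquad(1+\tau_1)(\tau_1^{-1}-1)=(\tau_1^{-2}-1)\tau_1.
\]
The result is \eqref{eq:dent} with $L=2$ and $E=\{0,1\}^3$. The dents are the balls $Y_j^-+u$, on the face $x_1=0$, and the balls $Y_j^++e_1+u$, on the face $x_1=2$, where $u\in\{0\}\times\{0,1\}^2$. Their $2\Z^3$-translates lie in distinct sets $Y_j+z$ and so are pairwise disjoint. Proposition \ref{limit} completes the proof.
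\end{proof}

\section{Domains as translational rep-tiles}\label{domains}

In this section $n\geq3$. The preceding construction moves balls in only two directions, which is not enough for a general domain. Blair, Cahn, Kjuchukova and Schwartz \cite{BCKS}, using a theorem of Kobayashi and Tsukui \cite{KT}, divide the complement of a domain in a cube into $n$ balls that reach prescribed parts of the boundary. We need a variant of their decomposition, which we prove directly.

\begin{lemma}\label{balls}
Let $R\subset\R^n$ be a domain with connected boundary. There are non-overlapping polycube balls $B_1,\dots,B_n\subset[0,\frac14]^n$ such that
\begin{enumerate}
\item $B_i\cap\partial Q$ and $B_i\cap\{x_i=0\}$ are $(n-1)$-balls for each $i$;
\item $\cl(Q\setminus\bigcup_iB_i)$ is a PL manifold isotopic to $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation of $S^n$, the manifold $W=S^n\setminus\intr R$ is a domain in $\R^n$. Let $W_1$ be given by Lemma \ref{color}, scaled and translated so as to lie in $(\frac18,\frac14)^n$. Divide the corner cube $P=[0,\frac1{10}]^n$ into the boxes
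\[
P_i=\{x\in P:\ x_j\geq\tfrac1{20}\text{ for }j<i,\ \ x_i\leq\tfrac1{20}\},\qquad1\leq i\leq n,
\]
omitting the last condition when $i=n$. Give $P_i$ the color $i$. It meets $\partial Q$ in the union of its facets $x_j=0$ with $j\geq i$, so it has property (1).

The set $(0,\frac14)^n\setminus(P\cup W_1)$ is connected. Through it run a thin polycube tube from the interior of a facet of $P_1$ to the interior of an $(n-1)$-face of $\partial W_1$ belonging to a ball of color $1$. Regard these two balls and the tube as one ball of color $1$. Let $V$ be the union of $P$, the tube and $W_1$, and put $\Sigma=\cl(\partial V\setminus\partial Q)$. The following properties hold.
\begin{itemize}
\item[(a)] $V\subset[0,\frac14)^n$ is a polycube and a PL manifold isotopic to $W$, and $V\cap\partial Q=P\cap\partial Q$.
\item[(b)] $(V,\Sigma)$ has an $n$-coloring in which $P_i$ lies in a ball of color $i$ that meets $\partial Q$ in $P_i\cap\partial Q$.
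\end{itemize}

Suppose that some color $i$ is used more than once. We reduce the number of balls while keeping (a) and (b). Fix a grid in which all the balls are subcomplexes. The $(n-1)$-manifold $\Sigma$ is connected, since it is obtained from the connected manifold $\partial V$ by removing the interior of a ball. So there is a chain of $(n-1)$-faces of $\Sigma$, consecutive ones sharing an $(n-2)$-face, whose first and last members lie in different balls $B$ and $B'$ of color $i$. Take a shortest such chain. Its other members lie in no ball of color $i$.

Let $\gamma$ be the cubical arc through the centers of the faces of the chain and of the shared $(n-2)$-faces. It misses $\partial\Sigma$, and hence $\partial Q$. Each ball meets $\Sigma$ in a union of $(n-1)$-faces, and each shared $(n-2)$-face lies in just two $(n-1)$-faces of $\Sigma$. It follows that $\gamma$ meets the balls of color $i$ only in its first and last segments.

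For small $\delta$, the set $Z=N_\delta(\gamma)\cap\cl(\R^n\setminus V)$ is a polycube ball. It meets each of $V$, $B$ and $B'$ in an $(n-1)$-ball, and it misses $\partial Q$ and the other balls of color $i$. Replace $V$ by $V\cup Z$, and replace $B$ and $B'$ by the ball $B\cup Z\cup B'$. This attaches a ball to $V$, so (a) persists. The intersection of each ball with $\Sigma$ loses only the part at distance less than $\delta$ from $\gamma$, and the merged ball gains the $(n-1)$-ball $\cl(\partial Z\setminus V)$. So (b) persists as well.

After finitely many steps there is a single ball $B_i$ of each color, and (b) gives (1). The union $V\cup(S^n\setminus\intr Q)$ is obtained from $V$ by attaching a ball along $P\cap\partial Q$, so it is isotopic to $W$. Passing to complements gives (2).
\end{proof}

The idea is now to use $2^n$ separate unit cubes, placed at the points of $\{0,2\}^n$. Their translates by $\{0,1\}^n$ fill $[0,4]^n$. (This factorization underlies the simplest product-form digit sets of \cite{LW}.) Two cubes that differ by $2e_i$ form a row, and a piece can be slid by $e_i$ in both cubes of one row without disturbing any other row. We slide $B_1,\dots,B_n$ along the $n$ rows through one cube. That cube loses all the $B_i$ and becomes a copy of $R$. Every other cube loses at most one of them and remains a ball. Further slides join the cubes together.

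\begin{theorem}\label{general}
Every domain $R\subset\R^n$ with connected boundary is isotopic to a translational rep-tile with $\lambda\in\Z$ and $D\subset\Z^n$.
\end{theorem}

\begin{proof}
By Proposition \ref{limit}, it is enough to find a polycube isotopic to $R$ that tiles a dented cube.

Let $\Gamma$ be the graph with vertex set $\{0,2\}^n$ that has an edge $(s,i)$ from $s$ to $s+2e_i$ whenever $s_i=0$. Put $o=(2,\dots,2)$ and fix a spanning tree of $\Gamma$. We assign certain balls in $Q$, called \emph{pieces}, to the edges. First, the edge $(o-2e_i,i)$ carries the ball $B_i$ of Lemma \ref{balls}.

Second, each edge $(s,i)$ of the tree carries a \emph{bridge}, defined as follows. Choose rationals $\frac13<a<b<\frac23$, with the intervals $[a,b]$ disjoint for different edges. Read indices modulo $n$. Let $\alpha\subset\partial Q$ be the cubical arc on which $x_{i+1}=1-s_{i+1}/2$, on which $(x_i,x_{i+2})$ follows the polygonal path
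\[
(0,a),\quad(\tfrac12,a),\quad(\tfrac12,b),\quad(1,b),
\]
and on which all other coordinates equal $\frac12$. The bridge is the ball $N_\delta(\alpha)\cap Q$. It meets each of $\partial Q$, $\{x_i=0\}$ and $\{x_i=1\}$ in an $(n-1)$-ball.

Each arc $\alpha$ embeds in $\R^n/\Z^n$, because $a\neq b$. The coordinate $x_{i+2}$ shows that its image misses the image of $[0,\frac14]^n$ and the images of the other arcs with the same $i$. Along $\alpha$ the coordinate $x_{i+1}$ is an integer, and the only other coordinate that is ever an integer is $x_i$. So if arcs with directions $i\neq i'$ met in $\R^n/\Z^n$, we would have $i'+1\equiv i$ and $i+1\equiv i'$, which is impossible for $n\geq3$. For small $\delta$ we therefore have the following.
\begin{itemize}
\item[$(*)$] If $Y,Y'$ are pieces and $v\neq v'$ are in $\Z^n$, then $Y+v$ and $Y'+v'$ are disjoint. Distinct pieces are disjoint unless both are among the $B_i$.
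\end{itemize}

For a vertex $s$, remove from $Q$ all pieces carried by edges at $s$, take the closure, and translate by $s$. Call the result $C_s$. Let $M$ be the union of all the $C_s$ together with the balls
\[
Y+s+e_i\qquad\text{and}\qquad Y+s+3e_i
\]
for each piece $Y$, where $(s,i)$ is the edge carrying $Y$. This is a polycube.

We first check that $M$ is isotopic to $R$. If $s\neq o$, then at most one $B_i$ is removed in forming $C_s$. The removed pieces are thus disjoint, and each meets $\partial Q$ in an $(n-1)$-ball. So $C_s$ is a ball. In forming $C_o$ all the $B_i$ are removed, and then some bridges, which do not change the isotopy class. So $C_o$ is isotopic to $R$.

The vector $s+e_i$ or $s+3e_i$ determines the edge $(s,i)$, and an edge carries at most one of the $B_j$. By $(*)$, the added balls are pairwise disjoint, and they miss all the pieces removed from the cubes $Q+t$, $t\in\{0,2\}^n$. Among these cubes, $Q+s+e_i$ meets only $Q+s$ and $Q+s+2e_i$, while $Q+s+3e_i$ meets only the latter. The contacts are therefore as follows, each along a single $(n-1)$-ball:
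\begin{itemize}
\item $Y+s+3e_i$ meets $C_{s+2e_i}$;
\item $Y+s+e_i$ meets $C_s$;
\item $Y+s+e_i$ also meets $C_{s+2e_i}$ if and only if $Y$ is a bridge.
\end{itemize}
Since the bridges correspond to the edges of a spanning tree, $M$ is obtained from $C_o$ by attaching balls one at a time. Hence $M$ is isotopic to $R$.

We now check that $M$ tiles a dented cube. With $\tau_i$ as in Section \ref{graphs}, and writing $(s,i)$ for the edge carrying $Y$,
\[
\one_M=\sum_{t\in\{0,2\}^n}\one_{Q+t}+\sum_Y(\tau_i-1)(1+\tau_i^2)\one_{Y+s}.
\]
Apply $\prod_j(1+\tau_j)$. Since $(1+\tau_i)(\tau_i-1)(1+\tau_i^2)=\tau_i^4-1$, we get
\[
\sum_{e\in\{0,1\}^n}\one_{M+e}=\one_{[0,4]^n}+\sum_Y\ \sum_{\substack{u\in\{0,1\}^n\\u_i=0}}\left(\one_{Y+s+u+4e_i}-\one_{Y+s+u}\right).
\]

Consider one of the balls $\Delta=Y+s+u$. On it $0\leq x_i\leq1$, and it meets $\{x_i=0\}$ in an $(n-1)$-ball. We claim that $0<x_j<4$ on $\Delta$ for every $j\neq i$. If $Y=B_i$, then $s_j=2$ and $2\leq x_j\leq\frac{13}4$. If $Y$ is a bridge, then $x_{i+1}$ is within $\delta$ of $1+s_{i+1}/2+u_{i+1}\in\{1,2,3\}$, and for $j\neq i,i+1$ we have $0<x_j<1$ on $Y$. This proves the claim, so $\Delta$ is a dent in $[0,4]^n$ with $\nu(\Delta)=e_i$.

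The vectors $s+u$ lie in $\{0,1,2,3\}^n$, so distinct ones are distinct modulo $4\Z^n$. By $(*)$, the $4\Z^n$-translates of the dents are pairwise disjoint, unless some $B_i$ and $B_j$ with $i\neq j$ occur with the same vector $s+u$. They do not, since the vectors occurring with $B_i$ vanish in the $i$th coordinate and in no other. So Definition \ref{dented} is satisfied with $L=4$ and $E=\{0,1\}^n$.
\end{proof}

\section{Classification}\label{class}

It remains to prove necessity. The first condition was obtained for rep-tiles in \cite[Theorem 4.2]{BMR} by examining a cavity of least volume. The same idea works for self-affine tiles, tame or not.

\begin{proposition}\label{connected}
Let $n\geq2$. If a self-affine tile $X\subset\R^n$ is a connected topological $n$-manifold, then $\R^n\setminus X$ and $\partial X$ are connected.
\end{proposition}

\begin{proof}
By Alexander duality, $\R^n\setminus X$ has finitely many components. Suppose that some are bounded, and let $\Omega$ be one of least volume. Fix $d\in D$. The frontier of $\Omega+d$ lies in $AX$. Since $|\det A|>1$, the volume of $\Omega+d$ is too small for it to be a component of $\R^n\setminus AX$. So $\Omega+d$ meets $X+d'$ for some $d'\in D\setminus\{d\}$. The interior of $X+d'$ is connected, is dense in $X+d'$, and misses $X+d$. It therefore lies in $\Omega+d$, and hence in the convex hull of $X+d$. Thus translation by $d'-d\neq0$ maps the convex hull of $X$ into itself, which is impossible.

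So $\R^n\setminus X$ is connected. Alexander and Lefschetz duality now give $H_1(X,\partial X;\Z/2)\cong H^{n-1}(X;\Z/2)=0$, and hence $\partial X$ is connected.
\end{proof}

The second condition is special to lattice tiles. A lattice tile is the first piece of one large copy of itself and the last piece of another, and the two copies have no other piece in common. This covers the complement of the tile by two inessential sets. The last step of the proof is the classical argument that such a covering forces the fundamental group to be free \cite{Fox41}.

\begin{theorem}\label{free}
Let $n\geq3$, and let $X$ be a self-affine $\Z^n$-tile that is isotopic to a domain. Then $W=S^n\setminus\intr X$ has free fundamental group.
\end{theorem}

\begin{proof}
The set $W$ is a compact manifold, and it is connected by Proposition \ref{connected}. Let $B$ be a closed round ball with $X$ in its interior, and put $Y=W\cap B$. Since $n\geq3$, the inclusion $\iota\colon Y\to W$ induces an isomorphism of fundamental groups.

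For $k\geq1$ we have $A^kX=X+D_k$, where $D_k=D+AD+\dots+A^{k-1}D\subset\Z^n$. Let $a_+$ and $a_-$ be the first and last elements of $D_k$ in lexicographic order. Put
\[
X_\pm=A^kX-a_\pm=X+(D_k-a_\pm),\qquad W_\pm=S^n\setminus\intr X_\pm.
\]
The sets $D_k-a_+$ and $D_k-a_-$ meet exactly in $0$. An interior point of a tile $X+z$ lies in no other tile, and such points are dense in $\R^n$. Hence the open set $\intr X_+\cap\intr X_-$ lies in $X$, and so equals $\intr X$. That is,
\[
W=W_+\cup W_-.
\]

The affine map $g_\pm(x)=A^{-k}(x+a_\pm)$ extends to a homeomorphism of $S^n$ taking $W_\pm$ onto $W$. The set $g_\pm(B)$ meets $X$, and its diameter tends to $0$ as $k\to\infty$. For large $k$, the set $g_\pm(B\cap W_\pm)$ therefore lies in a contractible chart of the compact manifold $W$. So the inclusion of $B\cap W_\pm$ in $W_\pm\subset W$ is null-homotopic.

Thus $Y$ is the union of two closed sets on which $\iota$ is null-homotopic. Since $W$ is an absolute neighborhood retract, these have open neighborhoods $U_+,U_-\subset Y$ with the same property. If one of them is empty, then $\pi_1(W)$ is trivial. Otherwise, $Y$ is homotopy equivalent to the double mapping cylinder of $U_+\leftarrow U_+\cap U_-\to U_-$, on which $\iota$ can be deformed to be constant at each end. So $\iota$ factors, up to homotopy, through the unreduced suspension of the manifold $U_+\cap U_-$. This suspension has free fundamental group. As $\iota_*$ is an isomorphism, $\pi_1(W)$ embeds in a free group and is therefore free.
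\end{proof}

\begin{theorem}\label{handlebody}
If a domain $R\subset\R^3$ is isotopic to a self-affine $\Z^3$-tile, then $R$ is the exterior of a finite connected graph in $S^3$.
\end{theorem}

\begin{proof}
By Proposition \ref{connected} and Theorem \ref{free}, the manifold $W=S^3\setminus\intr R$ is connected, has connected boundary, and has free fundamental group. By Alexander's theorem, a smooth sphere in $\intr W$ bounds a ball on each side in $S^3$. One of these balls misses the connected set $R$, so $W$ is irreducible. If $\pi_1(W)$ is trivial, then $\partial W$ is a sphere and $W$ is a ball. Otherwise we use that a compact prime $3$-manifold with non-empty boundary and non-trivial free fundamental group is a handlebody \cite[Theorem 5.2]{Hempel}. In both cases $W$ is a regular neighborhood of a finite connected graph.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{general} and Proposition \ref{connected}. Theorem \ref{lattice} follows from Theorems \ref{exterior} and \ref{handlebody}.

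For Corollary \ref{homeo}, sufficiency is Theorem \ref{exterior}. Conversely, let a self-affine $\Z^3$-tile $X$ be a connected $3$-manifold. Removing an open collar leaves a copy of $X$ with bicollared boundary. This copy is locally tame, and hence tame \cite{Bing}. As in \cite{BMR}, we finish with Fox's theorem \cite{Fox48}, by which a compact connected PL $3$-manifold in $S^3$ has an embedding whose closed complement is a disjoint union of handlebodies. By Proposition \ref{connected} there is only one handlebody, so $X$ is homeomorphic to the exterior of a connected graph.

\end{document}
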